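\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Leaky and localized polariton modes of a 2D-crystal in a narrow waveguide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We analyze defect-bound polaritons of an atomically thin polar layer between two conducting plates, keeping both in-plane phonon polarizations and the full Maxwell field. The longitudinal branch covers the bottom of the transverse gap, so no finite set of point impurities binds a strictly localized mode there. We determine how close one can come. In a waveguide of half-width $l\sim(c/v)^{2/3}a$, where $a$ is the lattice parameter and $v$ the phonon velocity, the ratio of linewidth to binding energy for $N$ impurities spaced on the scale $l$ is at least of order $(a/l)^N$, whatever their strengths. A regular polygon attains this order. An axially symmetric defect binds a strictly localized mode, with a sharp threshold that vanishes at a critical width. The previously anticipated equipartition of field and lattice energies does not occur.
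\end{abstract}

\maketitle

\section{Introduction}

An atom can trap light if its transition lies in the polariton gap of the host, as Rupasov and Singh showed \cite{RS}. The vibrational counterpart of this effect was found in Refs.~\cite{DL,PDL}. In an isotropic polar crystal with negative phonon dispersion, an arbitrarily weak impurity splits a local state off the lower polariton band. Such states carry very little electromagnetic energy \cite{Cross}.

To increase this share, Podolsky \cite{P} placed a 2D-crystal inside a parallel-plate waveguide. Retaining one transverse phonon and the TE field, he concluded that for $l\sim\beta^{-2/3}a$, with $\beta=v/c$, a single impurity produces a localized mode whose field fills the waveguide. He expected energy equipartition in this mode and left the detailed analysis of these widths open.

In a bulk crystal the longitudinal phonon is split off from the transverse one and can be ignored near the gap bottom. In a monolayer the two are degenerate at zero wave vector, and the longitudinal branch rises from that point \cite{Sohier,Rivera}. A point impurity excites both. The model of Ref.~\cite{P} therefore omits an open decay channel.

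In this paper we include that channel and solve the case left open. We first show that no finite cluster of point impurities has a localized mode near the gap bottom. The modes survive as resonances, and our main result is the optimal law for their width. For $N$ impurities with arbitrary force constants, the width divided by the binding energy is bounded below by an explicit multiple of $(a/l)^N$, Eq.~(\ref{lower}). Identical impurities at the vertices of a regular polygon attain this power, Eq.~(\ref{polygon}), and for $N\ge3$ no other impurities on those sites have a smaller coefficient. The case $N=1$ gives the lifetime of the mode of Ref.~\cite{P}. We then show that an axially symmetric defect removes the leakage altogether, and we find its exact threshold, Eq.~(\ref{thr}). Finally, the bound (\ref{energy}) rules out equipartition at these widths.

Several ingredients are known in other settings. The absence of embedded eigenvalues is a statement of Rellich type; see Ref.~\cite{KV} for lattices. Rings of atoms in free space have strongly subradiant states \cite{Hammer,AG,Piovella}, and symmetry is a standard way to suppress radiation \cite{Hsu}. Vandermonde matrices govern the small eigenvalues of kernel matrices with clustered nodes \cite{BU,Bat}. Our threshold estimate follows Bargmann's trace argument \cite{Barg}. Binding without a threshold is known for ring-shaped band edges \cite{CM,HS} and for scalar 2D lattices \cite{Thomas}. What is added here is the matching pair of bounds for the actual complex poles, uniform in the impurity strengths, and the solution of the waveguide problem with both polarizations.

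\section{Polaritons of both polarizations in the 2D-crystal}

The crystal lies in the plane $z=0$, and perfectly conducting plates are at $z=\pm l$. As in Ref.~\cite{P}, it is a harmonic isotropic sheet with in-plane polarization ${\bf Q}({\bf r})$, phonon frequency $\Omega_0$ and ion plasma frequency $d$. For estimates we take $d\sim\Omega_0\sim v/a$. We measure lengths in units of $l$, frequencies in units of $c/l$, and the electric field in units of $4\pi c^2/(al^2d^2)$, and we write
\begin{equation}
\lambda=\omega^2,\qquad x=k^2,\qquad \mu=\frac{ald^2}{2c^2},\qquad
\varepsilon=\frac{\beta^2}{\mu}=\frac{2v^2}{ald^2}\sim\frac al .
\end{equation}
For time dependence $e^{-i\omega t}$ the equations of motion are
\begin{align}
\nabla\times\nabla\times{\bf E}-\lambda{\bf E}&=2\mu\lambda\,{\bf Q}\,\delta(z),\label{maxwell}\\
(\lambda-\hat\Omega^2){\bf Q}&=-{\bf E}_\parallel|_{z=0}+\beta^2{\bf f},\label{lattice}
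\end{align}
with ${\bf E}_\parallel=0$ on the plates. Here ${\bf f}$ is the force due to the defects.

Let ${\bf n}={\bf k}/k=(\cos\phi,\sin\phi)$ and ${\bf t}=\hat{\bf z}\times{\bf n}$. The matrix $\hat\Omega^2$ has the eigenvalue $\Omega_0^2-\beta^2x$ along ${\bf t}$ and $\Omega_0^2-\tau\beta^2x$ along ${\bf n}$. The lattice enters through a Debye cutoff $K\sim l/a$: the field ${\bf Q}$ contains only $k<K$, and Eq.~(\ref{lattice}) is imposed for these $k$. Throughout we assume
\begin{equation}
K\ge4,\qquad \beta K<\Omega_0<\pi/2,\qquad |\tau|\,\varepsilon K\le1/4 .\label{assume}
\end{equation}
Thus the transverse phonons are stable and lie below the waveguide cutoff. The last condition makes the Coulomb stiffening of the longitudinal phonon exceed its mechanical dispersion across the zone. Without it, a second, short-wavelength decay channel could open.

The divergence of Eq.~(\ref{maxwell}) gives $\nabla\cdot{\bf E}=-2\mu(\nabla\cdot{\bf Q})\delta(z)$. With $\kappa^2=x-\lambda$, the in-plane components then obey
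\[
(\kappa^2-\partial_z^2){\bf E}_\parallel=2\mu[\lambda{\bf Q}_{\bf k}-{\bf k}({\bf k}\cdot{\bf Q}_{\bf k})]\delta(z),
\]
so that
\begin{equation}
{\bf E}_\parallel({\bf k},z)=\mu\,[\lambda{\bf Q}_{\bf k}-{\bf k}({\bf k}\cdot{\bf Q}_{\bf k})]\,
\frac{\sinh\kappa(1-|z|)}{\kappa\cosh\kappa}.\label{field}
\end{equation}
The gapless TEM wave has no in-plane field and decouples. The other TM waves have one, and they couple to the longitudinal part of ${\bf Q}$. Define
\begin{equation}
g(y)=\frac{\tanh\sqrt y}{\sqrt y}=\sum_{n\ge1}\frac{2}{y+\nu_n^2},\qquad \nu_n=\pi\left(n-\tfrac12\right).
\end{equation}
For $y>-\nu_1^2$ this function is positive, decreasing and convex, and $g(y)=1-y/3+O(y^2)$. Equation (\ref{lattice}) becomes
\begin{equation}
D_T\,{\bf t}\cdot{\bf Q}_{\bf k}=\beta^2\,{\bf t}\cdot{\bf f}_{\bf k},\qquad
D_L\,{\bf n}\cdot{\bf Q}_{\bf k}=\beta^2\,{\bf n}\cdot{\bf f}_{\bf k},\label{reduced}
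\end{equation}
where
\begin{align}
D_T(\lambda,x)&=\lambda-\Omega_0^2+\beta^2x+\mu\lambda\,g(x-\lambda),\\
D_L(\lambda,x)&=\lambda-\Omega_0^2+\tau\beta^2x+\mu(\lambda-x)\,g(x-\lambda).
\end{align}
The equation $D_T=0$ is the dispersion law of Ref.~\cite{P}.

For $0\le\lambda<\nu_1^2$, the function $D_T$ increases with $\lambda$ and is convex in $x$. Both branches start at the root $\lambda_0\in(0,\Omega_0^2)$ of $D_T(\lambda,0)=D_L(\lambda,0)=0$, where
\begin{equation}
\partial_xD_T(\lambda_0,0)=\beta^2(1-p),\qquad p=\lambda_0|g'(-\lambda_0)|/\varepsilon .
\end{equation}
Since $\mu\propto l$ and $\Omega_0^2\propto l^2$, both $\lambda_0$ and $p$ increase with $l$. Let $l_c$ be the width at which $p=1$. For $\Omega_0,\mu\ll1$ we have, in ordinary units,
\begin{equation}
p\approx(l/l_c)^3,\qquad l_c\approx\left(\frac{6v^2c^2}{ad^2\Omega_0^2}\right)^{1/3}\sim\beta^{-2/3}a,
\end{equation}
in agreement with Ref.~\cite{P}.

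The top $\lambda_m<\Omega_0^2$ of the lower transverse band is fixed by $\min_xD_T(\lambda_m,x)=0$. For $p\le1$, convexity gives $\lambda_m=\lambda_0$ and
\begin{equation}
D_T(\lambda,x)\ge\beta^2(1-p)x\qquad(\lambda\ge\lambda_0).\label{convex}
\end{equation}
For $p>1$ we have $\lambda_m>\lambda_0$, and the minimum is reached at some $x_m=k_m^2>0$. There are no transverse waves in $\lambda_m<\lambda<\nu_1^2$.

This interval is not a gap of the full system. Consider the window
\begin{equation}
\lambda_m<\lambda<\min(\Omega_0^2+\mu/2,\ \nu_1^2),\label{window}
\end{equation}
which contains the near-edge levels of Ref.~\cite{P}. In it $D_L(\lambda,0)>0$, whereas Eq.~(\ref{assume}) gives
\[
D_L(\lambda,\lambda+1)\le\mu\left[\tfrac12+\tfrac1{16}(1+\nu_1^2)-\tanh1\right]<0 .
\]
Hence every frequency in the window is that of a longitudinal wave with some wave number $k_L\in(0,K)$.

\section{Impurity-induced leaky modes}

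Place $N$ point impurities at distinct sites ${\bf r}_j$, so that
\begin{equation}
{\bf f}=\sum_j{\bf F}_j\,\delta({\bf r}-{\bf r}_j),\qquad {\bf F}_j=\hat\alpha_j{\bf Q}({\bf r}_j).
\end{equation}
The $\hat\alpha_j$ are arbitrary real symmetric $2\times2$ matrices. A change $\Delta\Omega^2$ of the squared frequency in one cell corresponds to $\alpha=a^2\Delta\Omega^2/v^2$ in ordinary units. The sources in Eq.~(\ref{reduced}) are
\begin{equation}
S_T=\sum_j({\bf t}\cdot{\bf F}_j)e^{-i{\bf k}\cdot{\bf r}_j},\qquad
S_L=\sum_j({\bf n}\cdot{\bf F}_j)e^{-i{\bf k}\cdot{\bf r}_j}.
\end{equation}

Suppose that ${\bf Q}$ is square integrable and that $\lambda$ lies in the window (\ref{window}). Since $|D_L|\le C|k-k_L|$, the source $S_L$ must vanish on the circle $k=k_L$. It is entire in $\phi$, so it also vanishes at $\phi=\phi_0+is$. There the $j$th exponential has modulus $\exp(k_L\,{\bf t}_0\cdot{\bf r}_j\sinh s)$, where ${\bf t}_0={\bf t}(\phi_0)$. If ${\bf F}_j\ne0$, its prefactor has modulus between constant multiples of $e^{-s}$ and $e^{s}$ for large $s$.

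Choose $\phi_0$ so that the numbers ${\bf t}_0\cdot{\bf r}_j$ are distinct. Among the nonzero terms, the one with the largest ${\bf t}_0\cdot{\bf r}_j$ dominates as $s\to\infty$, which is impossible. So all ${\bf F}_j$ vanish, and Eq.~(\ref{reduced}) gives ${\bf Q}=0$. {\it No finite set of point impurities has a localized mode in the window (\ref{window}), for any width allowed by Eq.~(\ref{assume}).}

We now find the resonances that replace these modes at $l\sim l_c$. We let $\varepsilon\to0$ with $p>0$, $\tau$, $\varepsilon K$ and the sites ${\bf r}_j$ fixed. Then $\lambda_0=3p\varepsilon+O(\varepsilon^2)$, and Eq.~(\ref{assume}) gives $\beta^2=O(\varepsilon^3)$ and $\mu=O(\varepsilon^2)$. Put $\lambda=\lambda_0+\beta^2u$, $T=D_T/\beta^2$ and $L=D_L/\beta^2$. Exactly,
\begin{align}
T&=u+x+\varepsilon^{-1}[\lambda g(x-\lambda)-\lambda_0g(-\lambda_0)],\\
L&=T-x\,[\varepsilon^{-1}g(x-\lambda)+1-\tau].\label{L}
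\end{align}
Uniformly for $x\ge0$ and bounded complex $u$, both $\partial_uT$ and $\partial_uL$ equal $1+O(\varepsilon^2)$, and
\begin{equation}
T=T_0+O(\varepsilon),\qquad T_0=u+x-3p\,[1-g(x)].
\end{equation}
The limiting band edge is $u_m=\max_{x\ge0}\{3p[1-g(x)]-x\}\ge0$. Fix a level $u_0>u_m$; its binding energy is $u_0-u_m$. Let ${\cal U}$ be the disc $|u-u_0|\le(u_0-u_m)/2$. On it $|T|\ge{\rm const}\,(1+x)$.

Collect the forces into $F\in{\mathbb C}^{2N}$. Define matrices $A(x)$ and $B(x)$ by letting $\langle F,AF\rangle$ and $\langle F,BF\rangle$ be the averages of $|S_T|^2$ and $|S_L|^2$ over $\phi$. Their entries are even entire functions of $k$, hence entire in $x$. For $x\ge0$, the Cauchy--Schwarz inequality gives $0\le A,B\le N/2$. By Eq.~(\ref{reduced}), the polarizations at the sites form the vector $G(u)F$, where
\begin{equation}
G(u)=\frac1{4\pi}\int_0^{K^2}\left[\frac{A(x)}{T}+\frac{B(x)}{L}\right]dx,\qquad {\rm Im}\,u>0 .\label{G}
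\end{equation}
A resonance is a point $u=u'-i\Gamma$ at which $F=\hat\alpha G(u)F$ has a nonzero solution. Here $\hat\alpha=\bigoplus_j\hat\alpha_j$, and $G$ is continued analytically from the upper half-plane.

To perform the continuation, put $x=\varepsilon\xi$. For bounded complex $\xi$, Eq.~(\ref{L}) gives $L=u-\xi+O(\varepsilon)$. Take $M$ so large that ${\cal U}$ lies strictly inside the circle with diameter $[0,M]$. By Rouch\'e's theorem, $L$ has exactly one zero inside this circle,
\begin{equation}
x_L=k_L^2=\varepsilon u\,[1+O(\varepsilon)].
\end{equation}
It is real for real $u$ and lies in the upper half-plane for ${\rm Im}\,u>0$. In the second term of Eq.~(\ref{G}) we may therefore replace the segment $0\le\xi\le M$ by the lower semicircle, on which $|L|$ is bounded away from zero.

On the rest of the path, $|T-x|$ is bounded independently of $M$, and $xg(x)\ge\varepsilon M/2$. Also $|\tau|\le g(x)/3\varepsilon$, by Eq.~(\ref{assume}) and $g(x)\ge3/4K$. For large $M$ it follows that
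\[
|L|\ge xg(x)/2\varepsilon,\qquad \varepsilon M\le x\le K^2 .
\]
Thus $G$ is analytic on ${\cal U}$. Its longitudinal term is $O(\varepsilon\ln\varepsilon^{-1}+\varepsilon K)=O(1)$, and the $u$-derivative of that term is $O(\varepsilon+\varepsilon^2\ln K)=O(\varepsilon)$. Consequently
\begin{equation}
G'(u)=-\frac{I(u)}{4\pi}+O(\varepsilon),\qquad I(u)=\int_0^\infty\frac{A(x)\,dx}{T_0^2}.\label{Gprime}
\end{equation}
For real $u$, the anti-Hermitian part of $G$ comes from the zero of $L$ alone:
\begin{equation}
{\rm Im}\,G(u)=-\frac{B(x_L)}{4|\partial_xL|}=-\frac\varepsilon4\,[1+O(\varepsilon)]\,B(x_L),\label{ImG}
\end{equation}
where the bracket is a scalar. None of these estimates involves $\hat\alpha$.

At a resonance, $\langle F,GF\rangle=\langle\hat\alpha GF,GF\rangle$ is real. For ${\rm Im}\,u>0$ both $T$ and $L$ have positive imaginary parts, so ${\rm Im}\langle F,GF\rangle<0$; hence $\Gamma\ge0$. Normalize $|F|=1$, integrate Eq.~(\ref{Gprime}) from $u'$ to $u$, and take the imaginary part. This gives
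\begin{equation}
\Gamma\,\big[\langle F,I(u')F\rangle+O(\varepsilon+\Gamma)\big]
=\pi\varepsilon\,[1+O(\varepsilon)]\,\langle F,B(x_L)F\rangle ,\label{balance}
\end{equation}
with $x_L$ taken at $u'$. The impurity strengths have dropped out.

It remains to see how small the right side can be. Let $w_j=r_{jx}+ir_{jy}$ and $F_j^\pm=F_{jx}\pm iF_{jy}$. Then
\[
{\bf n}\cdot{\bf F}_j=\tfrac12(e^{-i\phi}F_j^++e^{i\phi}F_j^-),\qquad
{\bf n}\cdot{\bf r}_j=\tfrac12(e^{-i\phi}w_j+e^{i\phi}\bar w_j).
\]
Expanding the exponentials in $S_L=\sum_mc_me^{im\phi}$, we find for $m\ge1$
\begin{equation}
c_{\mp m}=\frac{(-ik/2)^{m-1}}{2(m-1)!}\,[M_m^\pm+O(k^2)],\qquad
c_0=-\frac{ik}2\Big[\sum_j{\bf F}_j\cdot{\bf r}_j+O(k^2)\Big],\label{harm}
\end{equation}
where $M_m^+=\sum_jF_j^+w_j^{m-1}$ and $M_m^-=\sum_jF_j^-\bar w_j^{\,m-1}$. By Parseval's identity, $\langle F,BF\rangle=\sum_m|c_m|^2$.

Take any sequence of resonances with $\varepsilon\to0$, $u'\to u_0$ and $\Gamma=O(\varepsilon^N)$. The $\hat\alpha_j$ may vary along it. Pass to a subsequence on which $F\to F_*$. Equation (\ref{balance}) gives $\sum_m|c_m|^2=O(k_L^{2N-2})$. By Eq.~(\ref{harm}), the moments $M_m^\pm$ of $F_*$ then vanish for $1\le m\le N-1$. Summing $F_*^+$ against the monic polynomial $\prod_{i\ne j}(w-w_i)$, and $F_*^-$ against its conjugate, we obtain
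\begin{equation}
F_{*j}^+=\frac{M_N^+}{\prod_{i\ne j}(w_j-w_i)},\qquad
F_{*j}^-=\frac{M_N^-}{\prod_{i\ne j}(\bar w_j-\bar w_i)}.\label{Fstar}
\end{equation}
Since $|{\bf F}_j|^2=(|F_j^+|^2+|F_j^-|^2)/2$ and $|F_*|=1$, the $N$th moments cannot both vanish:
\begin{equation}
|M_N^+|^2+|M_N^-|^2=2\Pi,\qquad
\frac1\Pi=\sum_j\prod_{i\ne j}|{\bf r}_j-{\bf r}_i|^{-2}.
\end{equation}
Keeping only $c_{\pm N}$ in Eq.~(\ref{balance}), we find along this subsequence
\begin{equation}
\liminf\frac{\Gamma}{\varepsilon^N}\ge
\frac{\pi\,\Pi\,(u_0/4)^{N-1}}{2[(N-1)!]^2\,\langle F_*,I(u_0)F_*\rangle}.\label{lowerF}
\end{equation}
Finally, $I(u_0)\le NI_0/2$, where $I_0=\int_0^\infty T_0^{-2}dx$ at $u=u_0$. Sequences with $\Gamma/\varepsilon^N\to\infty$ need no argument. {\it For any $N$ fixed sites and any impurity strengths, the resonances with ${\rm Re}\,u\to u_0$ therefore satisfy}
\begin{equation}
\Gamma\ \ge\ [1-o(1)]\,\frac{\pi\,\Pi}{N[(N-1)!]^2I_0}\left(\frac{u_0}4\right)^{N-1}\varepsilon^N .\label{lower}
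\end{equation}

This power of $\varepsilon$ is attained. Put identical isotropic impurities, $\hat\alpha_j=\alpha$, at radius $R$ and angles $\phi_j=2\pi j/N$. Consider the azimuthal pattern ${\bf F}_j=(-\sin\phi_j,\cos\phi_j)/\sqrt N$. Up to a factor, it is the only pattern that is invariant under rotation by $2\pi/N$ and odd under reflection in the axis $\phi=0$. The matrix $G$ commutes with these operations, so $GF={\cal G}(u)F$ with a scalar ${\cal G}$, and the spectral equation is $\alpha{\cal G}(u)=1$.

Differentiating the Jacobi--Anger expansion of $e^{-ikR\cos(\phi-\phi_j)}$ with respect to $kR$ and to $\phi$, and summing over $j$, gives
\begin{align}
A_N&\equiv\langle F,AF\rangle=N\sum_{m\in N{\mathbb Z}}J_m'(kR)^2,\\
B_N&\equiv\langle F,BF\rangle=N\sum_{m\in N{\mathbb Z}}\left[\frac{mJ_m(kR)}{kR}\right]^2
=\frac{N(kR/2)^{2N-2}}{2[(N-1)!]^2}\,[1+O(k^2)].
\end{align}
The diagonal blocks of $A$ equal $1/2$, and the others are combinations of $J_0$ and $J_2$. Hence $A_N=1/2+O(x^{-1/4})$ at large $x$. We place the level at $u_0$ by choosing
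\begin{equation}
\frac1\alpha={\rm Re}\,{\cal G}(u_0)=\frac{\ln K}{4\pi}+O(1).\label{alpha}
\end{equation}

By Eq.~(\ref{Gprime}) and Cauchy's estimate, ${\cal G}''$ is bounded near $u_0$. Therefore
\[
{\cal G}(u)-\alpha^{-1}=i\,{\rm Im}\,{\cal G}(u_0)+{\cal G}'(u_0)(u-u_0)+O(|u-u_0|^2).
\]
Here ${\cal G}'(u_0)=-I_N/4\pi+O(\varepsilon)$, with $I_N=\int_0^\infty A_NT_0^{-2}dx>0$. Rouch\'e's theorem gives exactly one root in a small fixed disc about $u_0$, and Eq.~(\ref{ImG}) locates it. {\it The regular polygon has a resonance at}
\begin{equation}
u=u_0-i\,\frac{\pi N}{2[(N-1)!]^2I_N}\left(\frac{u_0R^2}{4}\right)^{N-1}\varepsilon^N\,[1+O(\varepsilon)].\label{polygon}
\end{equation}

For $N\ge3$ the coefficient is also the best possible on these sites. Indeed, $\prod_{i\ne j}(w_j-w_i)=NR^N/w_j$, so $\Pi=NR^{2N-2}$, and Eq.~(\ref{Fstar}) makes $F_*$ a combination of the radial and azimuthal patterns. The estimate $c_0=O(k_L^{N-1})$ forces $\sum_j{\bf F}_{*j}\cdot{\bf r}_j=0$, which removes the radial one. The right side of Eq.~(\ref{lowerF}) then equals the coefficient in Eq.~(\ref{polygon}).

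For a single impurity, $A_1=B_1=1/2$ and $\Gamma=(\pi\varepsilon/I_0)[1+O(\varepsilon)]$, so Eq.~(\ref{lower}) is asymptotically an equality. If the impurities are isotopes, $\hat\alpha$ is proportional to $\lambda$. This amounts to multiplying $G$ by $\lambda/\lambda_0=1+O(\varepsilon^2)u$. Since $G=O(\ln K)$, Eqs.~(\ref{Gprime}) and (\ref{ImG}) still hold, and so do the results.

The transverse part of the polygon mode converges in the mean square to ${\bf t}S_T/T_0$, which does not depend on $\varepsilon$. Its radius is thus of order $l$, and by Eq.~(\ref{field}) its TE field extends across the waveguide. For $N=1$ this is the waveguide mode proposed in Ref.~\cite{P}. Equation (\ref{alpha}) shows that it requires the strength $\alpha\simeq4\pi/\ln(l/a)$. The radiative quality factor, $\lambda_0/\beta^2\Gamma$, is of order $(l/a)^{N+2}$. Each added impurity can gain one factor of $l/a$, and no more.

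\section{Defect-induced local modes}

The leakage disappears when the polygon is replaced by a defect with full axial symmetry. Let ${\bf f}=V(r){\bf Q}$, where $V\ge0$ is bounded, has compact support and is not zero almost everywhere. Its total strength, ${\cal A}=\int V\,d^2r$, is the analogue of $\sum_j\alpha_j$. We take ${\cal A}\le4\pi$.

For an azimuthal polarization ${\bf Q}=q(r)\,\hat{\bf z}\times{\bf r}/r$, both ${\bf Q}$ and ${\bf f}$ are divergence free. The longitudinal equation in (\ref{reduced}) is then satisfied identically, at any frequency. For $\lambda_m<\lambda<\nu_1^2$, the Hankel transform turns the transverse equation into $\psi={\cal K}_\lambda\psi$ for $\psi=V^{1/2}q$. The operator ${\cal K}_\lambda$ acts in $L^2(r\,dr)$ and has the kernel
\begin{equation}
{\cal K}_\lambda(r,r')=\beta^2\sqrt{V(r)V(r')}\int_0^K\frac{J_1(kr)J_1(kr')}{D_T(\lambda,k^2)}\,k\,dk .
\end{equation}
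It is positive, of trace class, and continuous and decreasing in $\lambda$. Since $D_T$ is bounded away from zero, each solution gives square-integrable ${\bf Q}$ and ${\bf E}$.

For $\lambda\ge\Omega_0^2$ we have $D_T>\beta^2k^2$. The identity $\int_0^\infty J_1^2(y)\,dy/y=1/2$ then gives ${\rm Tr}\,{\cal K}_\lambda<{\cal A}/4\pi\le1$. Thus an azimuthal mode exists exactly when $\|{\cal K}_\lambda\|$ exceeds unity as $\lambda\downarrow\lambda_m$. Its squared frequency lies in $(\lambda_m,\Omega_0^2)$, inside the longitudinal band. To estimate the norm from below we use trial functions $\psi=V^{1/2}h$, for which
\begin{equation}
\langle\psi,{\cal K}_\lambda\psi\rangle=\beta^2\int_0^K\frac{\Phi(k)^2\,k\,dk}{D_T(\lambda,k^2)},\qquad
\Phi(k)=\int_0^\infty VhJ_1(kr)\,r\,dr .\label{trial}
\end{equation}

If $p>1$, take $h=J_1(k_mr)$. Then $\Phi(k_m)>0$ and $D_T(\lambda_m,k^2)\le C|k-k_m|$. If $p=1$, take $h=r$. Then $\Phi(k)/k$ has a positive limit at $k=0$, and $D_T(\lambda_m,k^2)\le Ck^4$. In both cases the integral (\ref{trial}) tends to infinity as $\lambda\downarrow\lambda_m$, so a mode exists.

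If $p<1$, Eq.~(\ref{convex}) gives ${\rm Tr}\,{\cal K}_\lambda<{\cal A}/[4\pi(1-p)]$. There is no mode for ${\cal A}\le4\pi(1-p)$. To see that this constant is sharp, let $V$ be constant on the annulus $R<r<(1+\sigma)R$, and take $h=1$. As $\lambda\downarrow\lambda_0$, the Rayleigh quotient tends to
\[
\frac{\cal A}{2\pi}\int_0^{KR}\frac{\beta^2\,\bar J(y)^2\,y\,dy}{R^2D_T(\lambda_0,y^2/R^2)},
\]
where $\bar J(y)$ is the average of $J_1(yr/R)$ over the annulus. The denominator tends to $\beta^2(1-p)y^2$ as $R\to\infty$, and $\bar J\to J_1$ as $\sigma\to0$. By Fatou's lemma, applied in this order, the lower limit of the quotient is at least ${\cal A}/[4\pi(1-p)]$.

{\it The infimum of the total strengths at which an axially symmetric defect binds a strictly localized azimuthal mode is therefore}
\begin{equation}
{\cal A}_c=4\pi\max(1-p,\,0).\label{thr}
\end{equation}
{\it For $l\ge l_c$, every defect of this class binds such a mode, however weak or small it is.} This statement involves no expansion in $\varepsilon$. The modes owe their existence to the field: at $\mu=0$ we have $p=0$, and no defect with ${\cal A}\le4\pi$ binds one.

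It remains to find how the energy is shared. Consider any square-integrable transverse mode with $\omega<\pi/2$, bound by any change of the force constants. Normalize the time-averaged kinetic energy to $\lambda\|{\bf Q}\|^2/4$. The electric and magnetic energies are then $\|{\bf E}\|^2/8\mu$ and $\|\nabla\times{\bf E}\|^2/8\mu\lambda$.

Let angular brackets denote the average over ${\bf k}$ with weight $|{\bf Q}_{\bf k}|^2$, and let the argument of $g$ be $x-\lambda$. The expansion of Eq.~(\ref{field}) over the waveguide modes is
\[
{\bf E}({\bf k},z)=2\mu\lambda{\bf Q}_{\bf k}\sum_n\frac{\cos\nu_nz}{x-\lambda+\nu_n^2},
\]
so the electric energy equals $\mu\lambda^2\langle|g'|\rangle\|{\bf Q}\|^2/4$. Multiply Eq.~(\ref{maxwell}) by ${\bf E}^*$ and Eq.~(\ref{lattice}) by ${\bf Q}^*$, and integrate. One finds that the magnetic energy exceeds the electric one, and the potential energy exceeds the kinetic one, by the same amount $\mu\lambda\langle g\rangle\|{\bf Q}\|^2/4$.

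Both $g$ and $|g'|$ are largest at $x=0$, where
\[
g+2\lambda|g'|=\frac{d}{d\omega}\big[\omega g(-\omega^2)\big]=\frac1{\cos^2\omega}.
\]
Hence, {\it whatever the shape and strength of the defect,}
\begin{equation}
\frac{W_{\rm field}}{W_{\rm mech}}=\frac{\mu\,\langle g+2\lambda|g'|\rangle}{2+\mu\langle g\rangle}
<\frac{\mu}{2\cos^2\omega}.\label{energy}
\end{equation}

The derivation uses only the transverse equations, so it also applies within the model of Ref.~\cite{P}. At $l\sim l_c$ the modes near the gap bottom have $\omega\sim\beta^{1/3}$, and the ratio is at most of order $\beta^{4/3}$. This is about $10^{-8}$ for $l\sim10^4a$. The expectation of equipartition rested on the bulk photon denominator $k^2-\omega^2$, which the plates replace by $k^2-\omega^2+\nu_n^2$. Equipartition in a transverse mode requires $\cos^2\omega<\mu/2$, that is, a frequency very close to the waveguide cutoff.

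All these results concern the lossless isotropic model defined by Eqs.~(\ref{maxwell})--(\ref{assume}). Anharmonic damping, losses in the plates and lattice anisotropy would add widths of their own, which we have not estimated.

\end{document}
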